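# A short proof of the Cohen–Suciu theorem on the group of a line arrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Suciu compared the braid monodromy presentation of the group of a complex line arrangement with the Randell–Arvola presentation. We obtain the Tietze-I equivalence of the two from a single product rule in the free group. We then show directly, without Libgober's theorem, that the associated 2-complexes have the homotopy type of the complement. An example with three lines shows that the original statement needs a correction: the reduced monodromy relations must be imposed on local meridians. For real arrangements, the statement is proved as printed.

## 1. Introduction

**1.1.** Let $M$ be the complement of an arrangement of $n$ lines in $\mathbb C^2$, and let $G=\pi_1(M)$. The method of Zariski and van Kampen [vK], recast by Moishezon [Mo], presents $G$ by means of automorphisms $\lambda_k$ of the free group $F_n=\langle t_1,\dots,t_n\rangle$, one for each vertex. Libgober [L] proved that a reduced form of this presentation also gives the homotopy type of $M$. A second presentation, read off from a diagram, is due to Randell [R] for real arrangements and to Arvola [Ar] in general. Falk [Fa] showed that Randell's 2-complex is homotopy equivalent to $M$.

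Theorem 6.4 of Cohen and Suciu [CS] states that the two presentations are Tietze-I equivalent. Together with Libgober's theorem, this extends Falk's result to all line arrangements [CS, Corollary 6.5]. Later accounts of the homotopy type also rely on [L], see [FGM] and [A], or construct a full handle decomposition [Su].

**1.2.** We prove the equivalence in Theorem 3.3. Both sets of relators consist of values of $\delta(u)=\lambda_k(u)u^{-1}$, taken either on local meridians or on their partial products. The rule
$$\delta(uv)=\delta(u)\cdot u\,\delta(v)\,u^{-1}$$
converts one set into the other. No conjugating braids, auxiliary automorphisms or permutations have to be tracked.

The homotopy statement is Theorem 4.2. It rests on the fact that the complement of a pencil of lines is a product. The theorems of van Kampen, Randell, Arvola, Falk and Libgober are not used.

Several ingredients are borrowed. That Arvola's rules are the Artin action is observed in [CS, 6.1], and Lemma 2.4 replaces their formula (9) and Proposition 6.3; see also [GB]. The product rule is a standard commutator identity, and a similar rewriting of the relations of a pencil appears in [W]. Localizing over discs around the critical values is Libgober's strategy, and Hironaka [Hi] uses a chain of such discs for real arrangements. The splitting of the complement of a pencil is the usual deconing [OT].

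**1.3.** One point in the statement has to be changed. Let $V_k$ be the set of lines through the $k$-th vertex. The presentation printed in [CS, 6.1] is
$$\langle t_1,\dots,t_n\mid \lambda_k(t_i)=t_i,\ \ i\in V_k\setminus\{\max V_k\},\ \text{all }k\rangle. \tag{$*$}$$
For a complex arrangement, $(*)$ need not present $G$ (Example 5.1), so the theorem is false if read literally. We use the usual reduced presentation (compare [Co], [A]), in which each $t_i$ in these relations is replaced by its conjugate, the local meridian of line $i$ at the vertex. With this correction, we prove the theorem for every arrangement and every braided wiring diagram. We also treat the unreduced presentation in the $t_i$, and we prove the theorem for $(*)$ itself in the real case.

*Conventions.* We write $[a,b]=aba^{-1}b^{-1}$. Relators are regarded as elements of $F_n$. Paths and braid words are read in the order of travel. Parallel lines are allowed.

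## 2. The braid monodromy of a line arrangement

This section recalls the two constructions and expresses the monodromy in terms of Arvola's labels.

**2.1. Braided wiring diagrams.** Choose coordinates in which the lines are $z=\ell_i(x)$ and the vertices $v_k=(y_k,z_k)$, $1\le k\le s$, have distinct first coordinates. For $S\subset\mathbb C$, put $M_S=M\cap(S\times\mathbb C)$. Away from the $y_k$, the projection of $M$ to the $x$-line is a locally trivial bundle, since small motions of $n$ distinct points extend continuously to homeomorphisms of the plane.

Let $\xi$ be a simple, piecewise smooth arc that starts at a basepoint $y_0$ and passes through $y_1,\dots,y_s$ in order, horizontally and from right to left near each of them. Take closed discs $D_k$ of small radius $\epsilon$ about the $y_k$. Then $\xi\cap D_k$ is the diameter from $y_k'=y_k+\epsilon$ to $y_k-\epsilon$. We end $\xi$ at $y_s-\epsilon$, and set $T=\xi\cup D_1\cup\dots\cup D_s$.

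The *wires* are the graphs of the $\ell_i$ over $\xi$. They are ordered by real part, and the words "lower" and "higher" refer to this order. Number them from the lowest up over $y_0$. As usual, the diagram is assumed generic: apart from the vertices, real parts agree only at finitely many simple *crossings*, none of which lies over $y_0$ or over a diameter.

**2.2. Arvola's labels.** Give wire $i$ the label $t_i$ over $y_0$, and move along $\xi$. Suppose the wires in positions $j$ and $j+1$ cross. The crossing is $\sigma_j$ if the wire that was lower has the smaller imaginary part there, and $\sigma_j^{-1}$ otherwise. The two labels, listed from the lowest up, change by
$$\sigma_j:(a,b)\mapsto(aba^{-1},a),\qquad \sigma_j^{-1}:(a,b)\mapsto(b,b^{-1}ab). \tag{1}$$

At a vertex of multiplicity $r$, let $a_1,\dots,a_r$ be the incoming labels, from the lowest up. These are the *local meridians*. Put
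$$c_0=1,\qquad c_l=a_1\cdots a_l,\qquad c=c_r.$$
The $r$ wires reverse their order, and their labels change by
$$a_l\mapsto c_{l-1}a_lc_{l-1}^{-1}=c_lc_{l-1}^{-1}. \tag{2}$$

**2.3. Braid monodromy.** Base all fibers over $T$ at $z=-R\sqrt{-1}$, with $R$ large. If the punctures of $M_x$ have distinct real parts, then $\pi_1(M_x)$ has a *standard basis*. It consists of the clockwise meridians whose tails reach the punctures vertically from the side of the basepoint, listed by increasing real part. Over $y_0$, this basis is $t_1,\dots,t_n$.

A path from $y_0$ to $x$ avoiding the $y_k$ gives a transport isomorphism $\pi_1(M_x)\to F_n$. Let $\eta_k$ follow $\xi$ from $y_0$ to $y_k'$, with each earlier diameter replaced by the counterclockwise semicircle. The *braid monodromy generator* $\lambda_k\in\operatorname{Aut}(F_n)$ is the transport along the loop $\eta_k\cdot\partial D_k\cdot\eta_k^{-1}$.

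**Lemma 2.4.** *The $n$ labels over $y_k'$ are the transport of the standard basis along $\eta_k$, and so form a basis of $F_n$. The automorphism $\lambda_k$ sends each local meridian $a_l$ at $v_k$ to $ca_lc^{-1}$, and fixes the other $n-r$ labels.*

*Proof.* Along a path, the transported standard basis changes only at crossings. There, the puncture with smaller imaginary part keeps its meridian, since nothing cuts its tail. The product of the two meridians, a loop around both punctures, is also unchanged. This is rule (1).

Over a counterclockwise half of $\partial D_k$, the $r$ punctures near $z_k$ make a rigid half turn about $z_k$. This is the half-twist braid: the first wire crosses the other $r-1$ positively, then the second crosses the remaining $r-2$, and so on. Applying (1) to these crossings gives (2). The first assertion follows.

By (2), the labels after a half turn are $c_rc_{r-1}^{-1},\dots,c_1c_0^{-1}$, from the lowest up. A half turn therefore replaces the partial product $c_l$ by $c\,c_{r-l}^{-1}$. Two half turns replace $c_l$ by $c\,c_lc^{-1}$, and hence $a_l$ by $ca_lc^{-1}$. The other labels do not change. By definition, $\lambda_k$ carries the basis transported along $\eta_k$ to the basis transported along $\eta_k\cdot\partial D_k$. ∎

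## 3. The group of a line arrangement

We now compare the presentations. That they present $G$ will follow from Section 4.

**3.1. Presentations.** Each of the following has generators $t_1,\dots,t_n$ and one family of relations for each vertex $v_k$.

- The *Arvola presentation* equates $a_1\cdots a_r$ with its cyclic permutations: $c=c_l^{-1}c\,c_l$ for $1\le l<r$.
- The *braid monodromy presentation* has $\lambda_k(a_l)=a_l$ for all $l$ but one. The omitted index may be chosen freely at each vertex.
- The *unreduced presentation* has $\lambda_k(t_i)=t_i$ for $1\le i\le n$.

The only Tietze-I moves we need are permuting the relators, inverting or conjugating a relator, and multiplying one relator by another. They preserve the homotopy type of the 2-complex, because up to orientation they change an attaching map by a homotopy in the rest of the complex.

The *Nielsen moves* on a tuple in $F_n$ are permuting the entries, inverting an entry, and multiplying one entry by another. By Nielsen's theorem, any two bases of $F_n$ are related by such moves [LS, Chapter I]. That theorem is needed only for the unreduced presentation.

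**Lemma 3.2.** *Let $\lambda\in\operatorname{Aut}(F_n)$ and $\delta(u)=\lambda(u)u^{-1}$. If two tuples are related by Nielsen moves, then their images under $\delta$ are related by Tietze-I moves.*

*Proof.* We have $\delta(uv)=\delta(u)\cdot u\,\delta(v)\,u^{-1}$ and $\delta(u^{-1})=u^{-1}\delta(u)^{-1}u$. ∎

**Theorem 3.3.** *For every line arrangement and every braided wiring diagram of it, the braid monodromy presentation is Tietze-I equivalent to the Arvola presentation. The unreduced presentation is Tietze-I equivalent to the Arvola presentation with trivial relators added.*

*Proof.* Work at one vertex $v_k$, and put $\delta_k(u)=\lambda_k(u)u^{-1}$. By Lemma 2.4, the $l$-th Arvola relator is
$$[c,c_l^{-1}]=\delta_k\big((a_1\cdots a_l)^{-1}\big)=\delta_k(a_{l+1}\cdots a_r).$$
Let $m$ be the omitted index. Use the word $(a_1\cdots a_l)^{-1}$ for $l<m$, and the word $a_{l+1}\cdots a_r$ for $m\le l<r$. These $r-1$ words arise from $(a_l)_{l\ne m}$ by Nielsen moves, so Lemma 3.2 gives the first assertion.

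For the second, apply Lemma 3.2 to two bases: $t_1,\dots,t_n$, and $c_1^{-1},\dots,c_r^{-1}$ together with the other $n-r$ labels. On the latter, the values of $\delta_k$ are the $r-1$ Arvola relators and $n-r+1$ copies of $1$. ∎

**3.4. Real arrangements.** Suppose the $\ell_i$ are real and $\xi$ runs along the real axis. Then there are no crossings, and the Arvola presentation is Randell's.

**Corollary 3.5.** *In this case, $(*)$ is Tietze-I equivalent to the Randell presentation.*

*Proof.* Two wires change order only where their lines meet, hence at most once. In particular, wires enter each vertex with their indices increasing upward. By (2) and induction along $\xi$, the label of wire $i$ is always $w_it_iw_i^{-1}$, where $w_i$ is a word in those $t_h$ for which $h<i$ and wire $h$ is currently higher than wire $i$.

Consider the labels over $y_k'$, and let $U$ be the set of wires higher than $v_k$. For $i\in U\cup V_k$, the word $w_i$ involves only $t_h$ with $h\in U$ and $h<i$. Since $\lambda_k$ fixes the labels of the wires in $U$, induction on $h$ shows that it fixes $t_h$ for all $h\in U$. So for $i\in V_k$ it fixes $w_i$, and
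$$\delta_k(w_it_iw_i^{-1})=w_i\,\delta_k(t_i)\,w_i^{-1}.$$
Thus the relators of $(*)$ are conjugate to those of a braid monodromy presentation, and Theorem 3.3 applies. ∎

## 4. The homotopy type of the complement

We use two standard facts. A map between connected aspherical spaces of CW type is a homotopy equivalence if it induces an isomorphism on $\pi_1$. A homotopy equivalence that is the identity on a common subspace is an equivalence relative to that subspace, provided both pairs have the homotopy extension property. See [Ha, Theorem 4.5 and Proposition 0.19].

In the next lemma, $a_l$ and $c$ are viewed in the fiber $M_{y_k'}$ by means of Lemma 2.4.

**Lemma 4.1.** *Relative to $M_{y_k'}$, the space $M_{D_k}$ is homotopy equivalent to $M_{y_k'}$ with 2-cells attached along $[c,a_1],\dots,[c,a_{r-1}]$.*

*Proof.* Move $v_k$ to the origin, so that $y_k'=\epsilon$, and write $D=D_k$. Let $z=m_lx$ be the line with meridian $a_l$. Since $\epsilon$ is small, there is $\rho>0$ such that, over $D$, these $r$ lines lie in $|z|<\rho$ and all the others lie in $|\operatorname{Re}z|>\rho$. Put
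$$N=M_D\cap\{|z|\le\rho\},\qquad P=N\cap M_\epsilon .$$
Then $P$ is a punctured disc, and $\pi_1(P)$ is free on $c,a_1,\dots,a_{r-1}$. The part of $M_D$ where $|z|\ge\rho$ is a trivial bundle over $D$, and it meets $N$ in $D\times\{|z|=\rho\}$. Hence $M_D$ deformation retracts onto $M_\epsilon\cup_PN$.

By radial scaling, $N$ is a deformation retract of the complement of the $r$ lines in $\mathbb C^2$. The map $(x,z)\mapsto(z-m_rx,\,[x:z])$ identifies that complement with
$$\mathbb C^*\times(\mathbb{CP}^1\setminus\{r\text{ points}\}).$$
The first coordinate has winding number $-1$ on $c$ and $0$ on $a_1,\dots,a_{r-1}$. The second embeds $P$ in the punctured sphere as the complement of an open disc, so it kills $c$ and sends $a_1,\dots,a_{r-1}$ to a free basis. Thus $N$ is aspherical, and
$$\pi_1(N)=\langle c\rangle\times\langle a_1,\dots,a_{r-1}\rangle\cong\mathbb Z\times F_{r-1}.$$

Let $K$ be $P$ with 2-cells attached along the $[c,a_l]$, $l<r$. It is homotopy equivalent to the product of a circle and a wedge of $r-1$ circles, so it too is aspherical. The inclusion $P\to N$ extends to a map $K\to N$ that is an isomorphism on $\pi_1$. This map is therefore a homotopy equivalence relative to $P$. Gluing $M_\epsilon$ to both sides proves the lemma. ∎

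**Theorem 4.2.** *The 2-complexes of the braid monodromy presentation and of the Arvola presentation are both homotopy equivalent to $M$. In particular, all three presentations in 3.1 present $G$.*

*Proof.* The set $T$ is a chain of discs joined by arcs. The plane deformation retracts onto $T$ without moving any outside point into the interior of a disc. This deformation lifts to the bundle, so $M\simeq M_T$.

Build $T$ from $y_0$ by adding arcs and discs alternately. Adding an arc attaches the product of a fiber and an interval along one end, which does not change the homotopy type. Adding $D_k$ attaches $M_{D_k}$ along $M_{y_k'}$. By Lemma 4.1, this amounts to attaching $r-1$ two-cells. Slide their attaching loops back along $\eta_k$, which lies in the part of $T$ already built. By Lemma 2.4, they become the loops $[c,a_l]=\delta_k(a_l)$, $l<r$, in $M_{y_0}$.

Since $M_{y_0}$ is homotopy equivalent to a wedge of circles $t_1,\dots,t_n$, we obtain the complex of a braid monodromy presentation. Theorem 3.3 gives the rest. ∎

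## 5. Examples

These examples justify the correction made in 1.3 and are not used above. The proof in [CS] asserts that the relations of $(*)$ at a vertex imply $\lambda_k(t_i)=t_i$ for every $i$. That is the step that fails.

**Example 5.1.** Put $\omega=1+\sqrt{-1}$, and take the lines
$$z=0,\qquad z=\omega x,\qquad z=1-5\sqrt{-1}.$$
Then $y_1=0$ and $y_2=-2-3\sqrt{-1}$, with $V_1=\{1,2\}$ and $V_2=\{2,3\}$. Start $\xi$ at $y_0=2\epsilon$, and join $-\epsilon$ to $y_2'$ by a segment. Over this segment, wire 2 moves straight from $-\epsilon\omega$ to $1-5\sqrt{-1}+\epsilon\omega$, producing the crossings $\sigma_1$ and $\sigma_2^{-1}$. The two monodromy loops therefore trace the braids
$$\sigma_1^2\qquad\text{and}\qquad(\sigma_1^2\sigma_2^{-1})\,\sigma_2^2\,(\sigma_1^2\sigma_2^{-1})^{-1}=\sigma_1^2\sigma_2^2\sigma_1^{-2}.$$
In the notation of [CS], $\lambda_1=A_{1,2}$ and $\lambda_2=A_{2,3}^{A_{1,2}}$. Presentation $(*)$ defines the group
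$$G'=\langle t_1,t_2,t_3\mid\lambda_1(t_1)=t_1,\ \lambda_2(t_2)=t_2\rangle.$$

Let $u,v,w$ be the transpositions in the symmetric group $\Sigma_3$, and define $\varphi:F_3\to\Sigma_3$ by $(t_1,t_2,t_3)\mapsto(u,u,v)$. The values $\varphi(\lambda_k(t_i))$ are found by applying (1) along the $k$-th loop. A positive crossing fixes $(u,u)$ and acts by $(u,v)\mapsto(w,u)\mapsto(v,w)\mapsto(u,v)$. So the first loop fixes $(u,u,v)$, while the second gives
$$(u,u,v)\xrightarrow{\ \sigma_1^2\ }(u,u,v)\xrightarrow{\ \sigma_2^2\ }(u,v,w)\xrightarrow{\ \sigma_1^{-2}\ }(w,u,w).$$
Thus $\varphi$ respects both relations of $G'$. It does not respect $\lambda_2(t_3)=t_3$, which holds in the quotient $G$ of $G'$. Hence $G'$ has strictly more homomorphisms to $\Sigma_3$ than $G$ has, and $G'\not\cong G$.

**Example 5.2.** Choosing other indices from the $V_k$ does not repair $(*)$ in general. Add the fourth line $z=3-5\sqrt{-1}$. After the first vertex, route $\xi$ so that wire 2 crosses wires 1, 3 and 4 positively, then meets wire 4, and then meets wire 3. The third loop traces $\beta\sigma_2^2\beta^{-1}$, where $\beta=\sigma_1^2\sigma_2\sigma_3^2$.

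By (1), the first two loops fix $(u,u,v,u)$, and the third sends it to $(v,u,v,v)$. Since $V_3=\{2,3\}$, this assignment satisfies $\lambda_k(t_i)=t_i$ for all $k$ and all $i\in V_k$. Yet it violates $\lambda_3(t_1)=t_1$.
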